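\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\medskip}
\newcommand{\stm}[1]{\medskip\textbf{#1}}
\begin{document}
\title{Recognizability by One-Way Quantum Finite Automata Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-way quantum finite automaton of Kondacs and Watrous evolves unitarily and is tested for acceptance and rejection after each letter. With bounded error it recognizes some regular languages but not others, and it has been an open problem since 1997 to determine which. We show that this problem has no effective solution: no algorithm decides whether the language of a given deterministic finite automaton is recognized by such a quantum automaton. This holds for star-free languages, and it holds for languages over two letters. The automata of the non-recognizable languages are not even recursively enumerable, so no effective list of forbidden constructions can be complete. Furthermore, no computable function of the size of a deterministic automaton bounds the size of the smallest equivalent quantum automaton, when one exists. The same results hold if intermediate measurements, or arbitrary unital channels, are allowed. The proof exploits the fact that a repetition of quantum tests approaches their conjunction in quantum logic, whatever the order in which the tests began.
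\end{abstract}

\noindent quantum finite automata, regular languages, quantum logic, undecidability

\head{Contents}

1. Introduction

2. Quantum automata

\ \ \ \ 2.1. The models

\ \ \ \ 2.2. Products of contractions

\ \ \ \ 2.3. Functions computed by quantum automata

3. Systems of inequalities on paths

4. The language of a system

5. From solutions to automata

6. From automata to solutions

7. Undecidability and the size of quantum automata

8. Conclusion

\ \ \ \ References

\head{1. Introduction}

A theory of computation usually begins with finite automata, because their power can be described completely. Natural subclasses of the regular languages tend to have effective descriptions too: one inspects the minimal automaton and looks for a forbidden configuration. It is reasonable to ask how much of this picture remains when the device obeys quantum mechanics.

The question has been approached on two levels. On the level of Hilbert space, quantum finite automata were introduced by C. Moore and J. P. Crutchfield [MC00] and by A. Kondacs and J. Watrous [KW97]. On the level of logic, M. S. Ying [Y05] proposed, as an abstraction of these models, automata with truth values in the quantum logic of G. Birkhoff and J. von Neumann [BN36]. He found that the classical constructions on regular languages depend on distributivity, and Y. M. Li [L07] later recovered determinization and the Kleene theorem by a different construction. The present paper concerns the concrete machines behind this abstraction, and the first question about them: which languages do they recognize?

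For the automaton of [MC00], which is observed only at the end of the input, the languages recognized with bounded error are the group languages [BP02]. The automaton of [KW97], called a KW automaton below, is observed after every letter and may halt early. Kondacs and Watrous proved that with bounded error it recognizes only regular languages, and that it cannot recognize $\{a,b\}^*a$. Many partial descriptions followed. A. Ambainis and R. Freivalds [AF98] treated success probabilities above $7/9$. A. Brodsky and N. Pippenger [BP02] gave a necessary condition on the minimal automaton and showed that all piecewise testable languages are recognized. A. Ambainis, A. \c{K}ikusts and M. Valdats [AKV01] found further forbidden constructions, obtained a criterion for a restricted class of languages, and showed that the recognized languages are not closed under union. For a model with intermediate measurements but without early halting, an algebraic characterization was found in [ABG06]. The work closest to ours is that of M. Golovkins, M. Kravtsev and V. Kravcevs [GKK11]. They proved that an $\mathcal R$-trivial idempotent language is recognized if and only if a certain finite system of linear inequalities is consistent. To our knowledge the general problem has remained open; see the survey [AY21].

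Our main result (Theorem 7.2) explains the difficulty.

\medskip
\textit{It is undecidable whether a given regular language is recognized with bounded error by a KW automaton.}
\medskip

More strongly, the deterministic automata whose languages are \emph{not} so recognized cannot be enumerated by an algorithm. Hence the search for forbidden constructions can never be completed. Undecidable problems about a \emph{given} quantum automaton with a non-isolated cut-point are well known [BJKP05]. Our problem is of another kind, since its input is a classical automaton and the error is bounded.

The second result (Theorem 7.3) concerns size. It was known that a KW automaton may need exponentially more states than a deterministic automaton for the same language [ANTV02]. We show that this increase is bounded by no computable function.

The reason for both results can be described in terms of quantum logic. If several propositions are tested again and again, the part of the state that passes all tests approaches its projection on their conjunction. It then carries no record of the test that came first. A quantum automaton can therefore remember such a choice only as a term added to its acceptance probability. In [GKK11] terms of this kind satisfy finitely many inequalities. We arrange for a block of tests to erase just the last letter of a long prefix of the input. The terms attached to neighbouring prefixes then become linked, and we obtain an infinite system of inequalities on a tree. Such a system can express Post's correspondence problem.

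In Section 2 we recall the models and prove the facts about them that we need. Section 3 translates Post's problem into systems of inequalities, and Section 4 associates a regular language with each system. Sections 5 and 6 pass from solutions of the system to automata for the language and back. The main theorems are collected in Section 7.

\head{2. Quantum Automata}

Throughout, $\Sigma$ is a finite alphabet and $\varepsilon$ is the empty word. We write $y\preceq w$ if $y$ is a subword of $w$, that is, if $y$ is obtained from $w$ by deleting letters. A condition in square brackets stands for $1$ if it is true and for $0$ otherwise. A contraction is a linear operator of Euclidean norm at most $1$.

\head{2.1. The Models}

\stm{Definition 2.1.} ([KW97]) A KW automaton over $\Sigma$ has a finite set $Q$ of states, divided into non-halting, accepting and rejecting states, a non-halting initial state, and a unitary operator $U_a$ on $\mathbb C^Q$ for each $a\in\Sigma\cup\{\triangleright,\triangleleft\}$. On input $w$ it scans $\triangleright w\triangleleft$. For each symbol $a$ it applies $U_a$ and then performs the measurement given by the three subspaces spanned by the three kinds of states. It halts if the outcome is accepting or rejecting.

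\medskip
If each $U_a$ is replaced by a unital trace-preserving completely positive map, we obtain a \emph{bistochastic automaton} [GKK11]. This model contains the KW automata, and also the automata of A. Nayak [N99], in which further projective measurements are allowed.

Let $f(w)$ be the probability of accepting $w$. The automaton \emph{recognizes} $L$ with gap $\eta>0$ if $f\geq(1+\eta)/2$ on $L$ and $f\leq(1-\eta)/2$ outside $L$. The word ``recognizes'' will always mean ``recognizes with some positive gap''. Our lower bounds use only that $f(w)-f(w')\geq\eta$ for $w\in L$ and $w'\notin L$, so they apply to any isolated cut-point. They also use only the following properties of the model.

\stm{Definition 2.2.} A \emph{contractive machine} of dimension $D$ consists of a vector $\psi\in\R^D$, contractions $M_a$ and linear forms $\alpha_a$ $(a\in\Sigma)$, a linear form $\omega$, and a number $f_0$. We put $M_\varepsilon=I$, $\alpha_\varepsilon=0$ and
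$$M_{uv}=M_vM_u,\qquad \alpha_{uv}=\alpha_u+\alpha_vM_u,\qquad \psi_u=M_u\psi .$$
It is required that the set of all forms $\alpha_w$ be bounded, and that $0\leq\alpha_v(\psi_u)\leq1$ for all words $u,v$. The machine computes
$$f(w)=f_0+\alpha_w(\psi)+\omega(\psi_w).$$
It \emph{separates} $L$ with gap $\eta>0$ if $f(w)-f(w')\geq\eta$ whenever $w\in L$ and $w'\notin L$.

\stm{Lemma 2.1.} The acceptance probability of a bistochastic automaton with $d$ states is computed by a contractive machine of dimension $d^2$.

\stm{Proof.} Take the space of Hermitian $d\times d$ matrices with the trace inner product. Let $\Psi_a$ be the channel of the symbol $a$. Let $M_a\varrho$ be the compression of $\Psi_a(\varrho)$ to the non-halting subspace, and $\alpha_a(\varrho)$ the trace of its compression to the accepting subspace. Put $\omega=\alpha_\triangleleft$, and let $\psi$ and $f_0$ be the values of $M_\triangleright$ and $\alpha_\triangleright$ on the initial state.

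The Kadison--Schwarz inequality gives $\operatorname{tr}\Psi_a(\varrho)^2\leq\operatorname{tr}\Psi_a(\varrho^2)=\operatorname{tr}\varrho^2$, and a compression is an orthogonal projection of our space. So $M_a$ is a contraction. If $\varrho$ is positive semidefinite of trace at most $1$, then $\alpha_w(\varrho)$ is a probability. Such matrices span the space and include all $\psi_u$. Both requirements follow. $\heartsuit$

\head{2.2. Products of Contractions}

Fix a contractive machine. The closure of the set of pairs $(M_w,\alpha_w)$ is a compact monoid under the product
$$(M,\alpha)(M',\alpha')=(M'M,\ \alpha+\alpha'M).$$
We write its elements as $s=(M_s,\alpha_s)$, use words to denote their images, and extend $f$ to the monoid by continuity. For $C\subseteq\Sigma$, let $\mathcal S_C$ be the closure of $C^*$.

The next lemma is a form of the decomposition used in [AF98, AKV01]. When the $M_c$ are projections, the operator $P_C$ in it is their meet in the lattice of subspaces, that is, their conjunction in quantum logic.

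\stm{Lemma 2.2.} For each $C\subseteq\Sigma$ there is an orthogonal projection $P_C$ with the following property: for every $s\in\mathcal S_C$ there is $s'\in\mathcal S_C$ such that $M_{ss'}=P_C$.

\stm{Proof.} The operators $M_s$, $s\in\mathcal S_C$, form a compact monoid $\mathcal M$. Every compact semigroup contains an idempotent, and an idempotent contraction is an orthogonal projection. Let $P\in\mathcal M$ be an idempotent of least rank, with range $V$.

Let $M\in\mathcal M$. The closure of $\{(PMP)^n:n\geq1\}$ contains an idempotent. Its range lies in $V$, so it is $P$. Thus $(PMP)^{n_i}\to P$ for some $n_i\geq1$. This forces $PMP$ to preserve norms on $V$, and hence $M$ maps $V$ isometrically onto $V$. As $M$ is a contraction, $M^TMv=v$ for $v\in V$. Consequently $M$ maps $V^\perp$ into $V^\perp$, and $PM=PMP$.

Let $M'\in\mathcal M$ be a limit point of $(PMP)^{n_i-1}P$. Then $M'M=P$, and we take $P_C=P$. $\heartsuit$

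\medskip
The second lemma is needed only for the bound on the number of states. Its proof is a pigeonhole argument in an extremal norm, of the kind used for the joint spectral radius [Br22].

\stm{Lemma 2.3.} Let $T_1,\dots,T_k$ be contractions of $\R^D$, let $v\in\R^D$, let $l$ be a linear form, and let $0<\theta<1$. Put $T_{wi}=T_iT_w$, $T_\varepsilon=I$ and $\delta=(1-\theta)^D/(D2^{D+1})$. Then $\theta^{|w|}|l(T_wv)|$ attains its maximum at a word of length less than $(1+2/\delta)^D$.

\stm{Proof.} Every $\theta T_i$ is non-expanding for the seminorm
$$\|x\|_*=\sup_w\theta^{|w|}|l(T_wx)|.$$
We may assume $\|v\|_*=1$. The supremum for $v$ is attained at some word $w$, since the terms tend to $0$ as $|w|\to\infty$. Let $v_j=\theta^jT_{w_1\dots w_j}v$ for $0\leq j\leq|w|$. Then $\|v_j\|_*\leq1$, and the remaining suffix of $w$ shows that $\|v_j\|_*=1$.

By comparison of volumes, the unit ball of a seminorm on $\R^D$ contains at most $(1+2/\delta)^D$ points at mutual distances greater than $\delta$. So if $|w|\geq(1+2/\delta)^D$, there are $i<j$ with $\|v_j-v_i\|_*\leq\delta$. Here $v_j=Tv_i$, where $T$ is non-expanding for $\|\cdot\|_*$ and all its eigenvalues have modulus at most $\theta$. In particular $\|T^nv_i-v_i\|_*\leq n\delta$.

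Let $\sum_n c_nx^n$ be the characteristic polynomial of $T$. Then $\sum|c_n|\leq2^D$ and $|\sum c_n|\geq(1-\theta)^D$. By the Cayley--Hamilton theorem,
$$\Big(\sum_n c_n\Big)v_i=\sum_nc_n(v_i-T^nv_i).$$
Hence $(1-\theta)^D\leq D2^D\delta$, contrary to the choice of $\delta$. $\heartsuit$

\head{2.3. Functions Computed by Quantum Automata}

To construct KW automata we use the following description. Suppose we are given a unit vector $\psi\in\mathbb C^d$ and, for each $a\in\Sigma\cup\{\triangleleft\}$, an operator $M_a$ and positive semidefinite operators $Y_a^+,Y_a^-$ such that
$$M_a^*M_a+Y_a^++Y_a^-=I,\qquad M_\triangleleft=0.$$
The isometry $x\mapsto(M_ax,(Y_a^+)^{1/2}x,(Y_a^-)^{1/2}x)$ extends to a unitary operator on three copies of $\mathbb C^d$. We regard the copies as non-halting, accepting and rejecting, and let $U_\triangleright$ prepare $\psi$. This gives a KW automaton which halts with probability $1$. Its \emph{bias} is the probability of acceptance minus that of rejection.

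Let $\mathcal K$ be the uniform closure of the set of positive multiples of such biases. Exchanging $Y^+$ and $Y^-$ changes the sign of the bias, and direct sums give convex combinations. So $\mathcal K$ is a real vector space of bounded functions on $\Sigma^*$. If some $G\in\mathcal K$ satisfies $G\geq1/4$ on $L$ and $G\leq-1/4$ outside $L$, then an approximation to $G$ within $1/8$ gives a KW automaton recognizing $L$.

Let $\mathcal T$ be the uniform closure of the set of functions
$$h(w)=\ip{M_w\psi}{EM_w\psi},$$
where the $M_a$ are real contractions, $\psi$ is a real vector and $E$ is a symmetric matrix. Direct sums and tensor products show that $\mathcal T$ is an algebra, and it contains the constants.

\stm{Lemma 2.4.} Let $h\in\mathcal T$. Then $h\in\mathcal K$. Moreover, for $a\in B\subseteq\Sigma$ the following function is in $\mathcal K$:
$$h^{B,a}(w)=\begin{cases}h(u)&\text{if } w=uav \text{ with } u\in(\Sigma\setminus B)^*,\\ 0&\text{if $w$ has no such factorization.}\end{cases}$$

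\stm{Proof.} We may assume that $h$ is of the displayed form, with $\|\psi\|=1$ and $\|E\|\leq1$. The choice $Y_b^\pm=(I-M_b^*M_b)/2$ for $b\in\Sigma$, together with $Y_\triangleleft^\pm=(I\pm E)/2$, gives bias $h$. For $h^{B,a}$, modify this automaton as follows: put $M_b=0$ for $b\in B$, put $Y_a^\pm=(I\pm E)/2$, and put $Y_b^\pm=I/2$ for $b=\triangleleft$ and for the other letters of $B$. $\heartsuit$

\medskip
The averaging in the next proof is a variant of the construction in [BP02].

\stm{Lemma 2.5.} (1) The indicator of a language accepted by a partial deterministic automaton in which every letter acts injectively belongs to $\mathcal T$.

(2) For every word $y$, the function $w\mapsto[y\preceq w]$ belongs to $\mathcal T$.

\stm{Proof.} (1) The transition matrices are contractions. Take for $E$ the projection on the final states.

(2) Let $y=y_1\dots y_n$, let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$, and put
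$$M_a=I-\tfrac13\sum_{i:\,y_i=a}(e_{i-1}-e_i)(e_{i-1}-e_i)^T.$$
This matrix is symmetric and stochastic, hence a contraction. Its diagonal is positive and its nonzero entries are at least $1/3$. By induction, the support of $M_we_0$ is $\{0,\dots,j\}$, where $j$ is greatest with $y_1\dots y_j\preceq w$.

When a letter does not enlarge the support, symmetry shows that each positive coordinate becomes an average of positive coordinates. So the least positive coordinate does not decrease. When a letter enlarges the support, which happens at most $n$ times, the least positive coordinate is divided by at most $3$. Thus the square $h(w)$ of the last coordinate of $M_we_0$ is $0$ if $y\not\preceq w$, and lies in $[9^{-n},1]$ otherwise. The functions $1-(1-h)^i\in\mathcal T$ converge uniformly to the required indicator. $\heartsuit$

\head{3. Systems of Inequalities on Paths}

We now introduce the problem that stands between Post's problem and quantum automata. An integer vector is \emph{primitive} if its coordinates have greatest common divisor $1$. Inequalities between vectors are read coordinatewise.

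\stm{Definition 3.1.} A \emph{path system} consists of a finite directed graph without loops and with a start vertex, an integer $m$, and a finite nonempty set of \emph{rules}. Let $\Gamma$ be the set of edges, and let $Z\subseteq\Gamma^*$ be the set of paths from the start vertex, including the empty path. A rule is a quadruple
$$\rho=(c,\sigma,\lambda,\mu),\qquad c\in\Gamma,\quad \sigma\in\{0,1\},\quad \lambda,\mu\in\Z^m,$$
with $\lambda$ primitive. A \emph{solution} is a map $X:Z\to\R^m$ such that, for every rule and all paths $z_0$ and $z_1=z_0c$ in $Z$,
\begin{equation}\label{rule}
\ip{\lambda}{X(z_\sigma)}-|\ip{\mu}{X(z_{1-\sigma})}|\geq1 .
\end{equation}
A solution is \emph{tame} if it is constant outside a finite set and $\ip{\lambda}{X(z)}\geq1$ for every rule and every $z\in Z$.

\medskip
An instance $\mathcal P$ of Post's correspondence problem is a pair of morphisms $g,g':\{1,\dots,k\}^*\to\{0,1\}^*$. A \emph{match} is a nonempty word $w$ with $g(w)=g'(w)$. The existence of a match is undecidable [P46].

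\stm{Proposition 3.1.} From $\mathcal P$ one can compute a path system with the following properties.

(1) If $\mathcal P$ has a match, then the system has a tame solution.

(2) If the system has a solution whose coordinates are bounded in absolute value by an integer $\Lambda$, then $\mathcal P$ has a match. The length of a shortest match is bounded by a computable function of $\mathcal P$ and $\Lambda$.

(3) Suppose the system has a solution in which $X(z)$ is a fixed linear function of $M_z\psi$, where $\psi\in\R^D$ and the $M_c$ are contractions. Then the length of a shortest match is bounded by a computable function of $\mathcal P$ and $D$.

\stm{Proof.} We begin with the usual encoding of Post's problem by matrices (cf.\ [SS78]). Let $\pi_w$ and $\pi'_w$ be the integers with binary expansions $1g(w)$ and $1g'(w)$. Let $u_\varepsilon=\one\in\Z^7$ be the vector of ones, and for $w\neq\varepsilon$ put
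$$u_w=\big(1,\ \pi_w,\ \pi'_w,\ \pi_w^2,\ \pi_w\pi'_w,\ (\pi'_w)^2,\ 2(\pi_w-\pi'_w)^2-1\big).$$
The numbers $\pi_{wi}$ and $\pi'_{wi}$ are affine functions of $\pi_w$ and $\pi'_w$ with integer coefficients depending only on $i$. Hence we can compute integer matrices $A_i$ with $u_{wi}=A_iu_w$. If $w$ is a match, the last coordinate of $u_w$ is $-1$; otherwise $u_w\geq\one$. Let $N-1$ be the sum of the absolute values of all entries of all $A_i$. Writing $|\cdot|$ for the $\ell^1$ norm of a vector, we have
\begin{equation}\label{growth}
\sum_{|w|=j}|u_w|\leq7(N-1)^j .
\end{equation}

\emph{The system.} The graph has vertices $0,1,2$ and start vertex $0$. It has one edge $\#$ from $0$ to $1$, edges $a_1,\dots,a_k$ from $1$ to $2$, and edges $a'_1,\dots,a'_k$ from $2$ to $1$. The nonempty paths are the words
$$z(w)=\#a_{w_1}a'_{w_2}a_{w_3}\cdots,\qquad w\in\{1,\dots,k\}^*.$$
The unknown is $X=(x^0,x^1,\dots,x^k,t,t')$, with $x^i\in\R^7$ and $t,t'\in\R$. Consider the following constraints, each imposed for all $z$ with $zc\in Z$:
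\begin{align*}
&\text{(C1)}&& x^i(z)-A_i^Tx^0(zc)\geq\one &&\text{for } c\in\{a_i,a'_i\},\\
&\text{(C2)}&& Nx^0(zc)-\textstyle\sum_{i=1}^kx^i(zc)\geq\one &&\text{for all } c,\\
&\text{(C3)}&& -\ip{\one}{x^0(zc)}\geq1 &&\text{for } c=\#.
\end{align*}
Each scalar constraint has the form $\ip{\lambda_0}{X(z)}+\ip{\lambda_1}{X(zc)}\geq1$ and does not involve $t$ or $t'$. For each of them we include in the system the two rules
\begin{align*}
\ip{\lambda_0}{X(z)}+t(z)-|t'(zc)-\ip{\lambda_1}{X(zc)}|&\geq1,\\
t'(zc)-|t(z)|&\geq1 .
\end{align*}
The vectors $\lambda$ of these rules are primitive, since each has a coordinate equal to $1$. The two rules together imply the constraint. Conversely, suppose the constraints have a solution that is constant outside a finite set. Multiply it by $2$, and take $t$ to be a large constant and $t'=t+1$. This gives a tame solution of the rules.

\emph{Proof of (1).} The constant choice $x^0=(k+1)\one$, $x^i=A_i^Tx^0+\one$ satisfies (C1) and (C2). Let $w_0$ be a match. We define a finitely supported perturbation. Let $x^0(z(w_0))$ be the seventh standard basis vector $e_7$. Put
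$$x^0(z(w))=N^{-1}A_i^Tx^0(z(wi))\quad\text{when $wi$ is a prefix of $w_0$},$$
and $x^0=0$ elsewhere. Put $x^i(z(w))=A_i^Tx^0(z(wi))$ for all $w$, and $x^i(\varepsilon)=0$. For this perturbation the left sides of (C1) and (C2) are nonnegative, and the left side of (C3) is
$$-N^{-|w_0|}\ip{u_{w_0}}{e_7}=N^{-|w_0|}>0.$$
Adding a large multiple of it to the constant choice, we satisfy all three constraints.

\emph{Proof of (2) and (3).} Let $X$ be a bounded solution. By (C1) and (C2),
$$\zeta_w:=Nx^0(z(w))-\sum_iA_i^Tx^0(z(wi))\geq\one .$$
By (\ref{growth}) the following series converges absolutely and telescopes, and by (C3) its sum is negative:
$$\sum_wN^{-|w|-1}\ip{u_w}{\zeta_w}=\ip{\one}{x^0(\#)}<0 .$$
Put $\theta=1-1/(2N)$, $\theta_1=(2N-2)/(2N-1)$ and $S=\sup_w\theta^{|w|}|\zeta_w|$. Let $n\geq1$, and suppose there is no match of length less than $n$. Then $u_w\geq\one$ for $|w|<n$, and so
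\begin{equation}\label{tail}
\sum_{|w|<n}N^{-|w|}|\zeta_w|<\sum_{|w|\geq n}N^{-|w|}|u_w|\,|\zeta_w|\leq7S\sum_{j\geq n}\theta_1^j\leq14NS\theta_1^n .
\end{equation}
In case (2) we have $S\leq8N\Lambda$, while the left side of (\ref{tail}) is at least $1$. This bounds $n$ computably. In particular a match exists.

In case (3), $X$ is bounded. Define contractions of $\R^D\oplus\R^D$ by $T_i(v,v')=(M_{a'_i}v',M_{a_i}v)$. The vector $T_w(M_\#\psi,0)$ has $M_{z(w)}\psi$ in one summand, according to the parity of $|w|$, and $0$ in the other. Since $\zeta_w\geq0$, the number $|\zeta_w|$ is a fixed linear form in this vector. By Lemma 2.3, $S$ is attained at a word of length at most $\ell$, where $\ell$ is computable from $N$ and $D$. If $n>\ell$, the left side of (\ref{tail}) is at least $N^{-\ell}S$. Hence $N^{-\ell}<14N\theta_1^n$, which again bounds $n$ computably. $\heartsuit$

\head{4. The Language of a System}

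Fix a path system. A word of its language will consist of a path $z$, a sequence of binary choices, and a rule. The choices determine an integer vector $n$, and they will contribute to the acceptance probability a term linear in $n$, with coefficients that encode $X(z)$.

There is one difficulty. Only a few vectors $n$ matter for a given rule, but the language must give a verdict on all of them, without knowledge of $X$. We therefore let a fixed weight vector decide all the other cases.

Call $\nu\in\Z^m$ a \emph{rule vector} if it occurs as $\lambda$ or $\mu$ in some rule. Choose a finite set $\Phi\subseteq\Z^m$ that is closed under negation, contains the standard basis, and contains a spanning set of $\nu^\perp$ for every rule vector $\nu$. Define $J:\R^m\to\R^\Phi$ and vectors $\nu^\pm\in\Z^\Phi$ by
$$(Jx)_\varphi=\ip{\varphi}{x},\qquad \nu^\pm_\varphi=\max(\pm\ip{\varphi}{\nu},0).$$
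Thus $\nu^+-\nu^-=J\nu$. Let $H\geq1$ be the largest coordinate of any $\nu^\pm$ with $\nu$ a rule vector, and let $\mathcal B=\{0,\dots,H\}^\Phi$.

\stm{Lemma 4.1.} One can compute $W\in\Z^\Phi$ such that the following holds for every rule vector $\nu$ and every $n\in\mathcal B$. We have $\ip Wn=\ip W{\nu^+}$ if and only if $n$ lies on the segment from $\nu^-$ to $\nu^+$. If $\nu$ is primitive, the only such $n$ are $\nu^-$ and $\nu^+$.

\stm{Proof.} Let $V$ be the range of $J$. Choose an integer vector $W\in V^\perp$ that is not orthogonal to any difference $n-n'\notin V$ of elements of $\mathcal B$. It exists, and can be found by search, because we only have to avoid finitely many proper subspaces of the rational space $V^\perp$. Clearly $\ip W\cdot$ is constant on the segment.

Conversely, if $\ip Wn=\ip W{\nu^+}$, then $n=\nu^++Jx$ for some $x$. This $x$ is an integer vector, since $\Phi$ contains the standard basis. If $\varphi\in\Phi$ is orthogonal to $\nu$, then $\pm\ip\varphi x=n_{\pm\varphi}\geq0$, so $\ip\varphi x=0$. Hence $x=-s\nu$ for some real $s$, and there is nothing more to prove if $\nu=0$. Otherwise take $\varphi\in\Phi$ with $\ip\varphi\nu>0$. Then
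$$n_\varphi=(1-s)\ip\varphi\nu,\qquad n_{-\varphi}=s\ip\varphi\nu,$$
and so $0\leq s\leq1$. If $\nu$ is primitive, $s$ is an integer. $\heartsuit$

\medskip
A \emph{stage} is a pair $r=(\varphi,i)$ with $\varphi\in\Phi$ and $1\leq i\leq H$. For each stage take two letters $p_r,q_r$, and let $\Delta$ be the set of all these letters. The alphabet $\Sigma$ is the disjoint union of $\Gamma$, $\Delta$, the set of rules, and one further letter $\tau$. For $y\in\Delta^*$, let $b_r(y)=1$ if $y$ contains a letter $p_r$ with no $q_r$ before it, and let $b_r(y)=0$ otherwise. Define $n(y)\in\mathcal B$ by
$$n(y)_\varphi=\sum_{i=1}^H b_{(\varphi,i)}(y).$$

\stm{Definition 4.1.} A word is \emph{well formed} if it is of the form
$$w=z\,y\,\rho\,v,$$
where $\rho=(c,\sigma,\lambda,\mu)$ is a rule, $z\in Z$ ends at the source or the target of $c$, $y\in\Delta^*$, and $v\in(\Delta\cup\{c,\rho,\tau\})^*$. This factorization is unique. Put $j=0$ if $z$ ends at the source of $c$, and $j=1$ if it ends at the target. If $j=\sigma$, we call $w$ \emph{major} and put $\nu=\lambda$. Otherwise we call $w$ \emph{minor} and put $\nu=\mu$.

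The \emph{language $L$ of the system} consists of the well-formed words for which, with $n=n(y)$, one of the following holds:

(i) $\ip Wn>\ip W{\nu^+}$;

(ii) $w$ is major and $n=\lambda^+$;

(iii) $w$ is minor, $\ip Wn=\ip W{\mu^+}$, and $\tau$ occurs in $v$.

\medskip
The language $L$ is a finite union of products of four factors. The first is the set of paths ending at a given vertex, which is a local language. The second is the set of $y\in\Delta^*$ with given bits $b_r(y)$. The third is a letter $\rho$, and the fourth is a set of words $v$ defined by the letters they contain. All these factors are star-free. Hence $L$ is star-free, and a deterministic automaton for it can be computed from the system.

\head{5. From Solutions to Automata}

We first turn a solution into an automaton. Most of the terms of its acceptance probability are produced at the first occurrence of certain letters, as in [GKK11].

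\stm{Proposition 5.1.} If a path system has a tame solution, then its language is recognized by a KW automaton of the form described in Section 2.3.

\stm{Proof.} Let $X$ be a tame solution, extended to all of $\Gamma^*$ by its eventual value. Let $\xi(z)\in\R^\Phi$ have the coordinates of $X(z)$ at the standard basis vectors and zeros elsewhere. Then $\ip{\xi(z)}{J\nu}=\ip\nu{X(z)}$.

\emph{Step 1: a function with the right sign.} Let $w=zy\rho v$ be well formed, with the notation of Definition 4.1. Put $z^+=zc$ if $j=0$, and $z^+=z$ if $j=1$. Define
$$\kappa=\begin{cases}\frac12\ip\lambda{X(z^+)}-\frac14&\text{if }\sigma=1,\\[2pt] \frac12|\ip\mu{X(z^+)}|+\frac14&\text{if }\sigma=0.\end{cases}$$
Tameness gives $\kappa>0$. Moreover,
\begin{equation}\label{kappa}
\kappa\leq\tfrac12\ip\lambda{X(z)}-\tfrac14\ \text{ if $w$ is major},\qquad \kappa\geq\tfrac12|\ip\mu{X(z)}|+\tfrac14\ \text{ if $w$ is minor}.
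\end{equation}
Indeed, for $j=1$ these are equalities, and for $j=0$ they follow from (\ref{rule}). Put $\nu^\circ=(\nu^++\nu^-)/2$ and
$$G_0(w)=\Theta\ip W{n-\nu^+}+\ip{\xi(z)}{n-\nu^\circ}\pm\kappa,$$
where the sign is $+$ if $\tau$ occurs in $w$ and $-$ otherwise. The last two terms are bounded, and we choose $\Theta$ to exceed their total bound by $1$.

We claim that $G_0\geq1/4$ on $L$ and $G_0\leq-1/4$ on the other well-formed words. This is clear if the integer $\ip W{n-\nu^+}$ is not zero. Otherwise Lemma 4.1 gives $n=\nu^\circ+sJ\nu$ with $|s|\leq1/2$, and
$$G_0(w)=s\ip\nu{X(z)}\pm\kappa .$$
If $w$ is major, then $s=1/2$ for $n=\lambda^+$ and $s=-1/2$ for $n=\lambda^-$, and there are no other cases. By (\ref{kappa}), the first term determines the sign, with a margin of $1/4$. If $w$ is minor, the second term determines it with the same margin. This proves the claim.

\emph{Step 2: some functions in $\mathcal T$.} Let $\bar w$ be obtained from $w$ by deleting the letters outside $\Gamma$. By Lemma 2.5(2), $\mathcal T$ contains the indicator of every Boolean combination of subword conditions. The indicators of the following conditions are therefore in $\mathcal T$.

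(a) $\bar w=z$, for a fixed $z\in\Gamma^*$. This says that $z\preceq w$ and no word of $\Gamma^{|z|+1}$ is a subword of $w$.

(b) $\bar w\in z'c^*$, for a fixed $z'\in\Gamma^*$ not ending in $c$. This says that $z'\preceq w$ and no word of $\Gamma^{|z'|+1}$ whose last letter differs from $c$ is a subword of $w$.

Lemma 2.5(1) gives one more, since each edge acts injectively on the vertices and the other letters may act as the identity.

(c) $\bar w$ is a path from the start vertex to a given vertex.

Since $\xi$ is constant outside a finite set, (a) shows that every coordinate of $w\mapsto\xi(\bar w)$ is in $\mathcal T$.

\emph{Step 3: $G_0$ extends to a function in $\mathcal K$.} We write $G_0$ as the sum of three parts.

The first part is $\ip{\Theta W+\xi(z)}n$. For a stage $r=(\varphi,i)$, apply Lemma 2.4 to $h(u)=\Theta W_\varphi+\xi(\bar u)_\varphi$, with $a=p_r$ and with $B$ consisting of $p_r$, $q_r$ and all rules. On a well-formed word the resulting function equals $b_r(y)(\Theta W_\varphi+\xi(z)_\varphi)$. We sum over the stages.

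The second part is $-\Theta\ip W{\nu^+}-\ip{\xi(z)}{\nu^\circ}$. For a fixed rule $\rho$, the vector $\nu$ is determined by the end vertex of $z$. So by (a) and (c) this part agrees with $h(zy)$ for some $h\in\mathcal T$. We apply Lemma 2.4 with $a=\rho$ and with $B$ the set of rules, and sum over $\rho$.

The third part is $\pm\kappa$. Fix $\rho$, and let $z'$ be $\bar w$ with its final letters $c$ removed. Since $c$ is not a loop, $z'$ is $z$ with its last letter removed if that letter is $c$, and $z'=z$ otherwise. Hence $z^+=z'c$ if $z'$ ends at the source of $c$, and $z^+=z'$ otherwise. Thus $\kappa$ is a function of $z'$, and it is constant outside a finite set. By (b) it agrees with a function $\kappa_\rho\in\mathcal T$ on the well-formed words with rule $\rho$. The third part is then given by
$$\sum_\rho[\rho\preceq w]\,(2[\tau\preceq w]-1)\,\kappa_\rho(w),$$
which is in $\mathcal T$. The sum $G_1$ of the three parts lies in $\mathcal K$ and agrees with $G_0$ on well-formed words.

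\emph{Step 4: the other words.} Let $D_1(w)=1$ if $w$ contains a rule and the prefix before its first rule $\rho$ has the form $zy$ required in Definition 4.1. Let $D_1(w)=0$ otherwise. The condition on the prefix says that it contains no $\tau$, that no letter of $\Gamma$ follows a letter of $\Delta$ in it, and that (c) holds for one of the ends of the edge of $\rho$. So $D_1\in\mathcal K$ by Lemma 2.4.

Let $D_2(w)$ be the indicator of the following condition: $w$ does not contain two different rules, and it has no subword $\rho c'$ in which $\rho$ is a rule and $c'$ is an edge other than the edge of $\rho$. Then $D_2\in\mathcal T$.

A word is well formed exactly when $D_1=D_2=1$. As $G_1$ is bounded, for large $\Theta'$ the function
$$G=G_1+\Theta'(D_1+D_2-2)\in\mathcal K$$
is at least $1/4$ on $L$ and at most $-1/4$ outside $L$. Thus $L$ is recognized. $\heartsuit$

\head{6. From Automata to Solutions}

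The converse holds for all contractive machines. Here Lemma 2.2 is used twice: first to make the machine forget each binary choice, and then to make it forget the last edge of the path.

\stm{Proposition 6.1.} Suppose a contractive machine separates the language of a path system with gap $\eta$. Then the system has a solution $X$ in which $X(z)$ is a fixed linear function of $\psi_z$, and whose coordinates are bounded in absolute value by $(2\eta)^{-1}\sum_{\varphi\in\Phi}|\varphi|$.

\stm{Proof.} Number the stages $1,\dots,R$, and put $P_r=P_{\{p_r,q_r\}}$. By Lemma 2.2 there are elements
$$e_r^1\in p_r\,\mathcal S_{\{p_r,q_r\}},\qquad e_r^0\in q_r\,\mathcal S_{\{p_r,q_r\}}$$
with $M_{e_r^1}=M_{e_r^0}=P_r$. For $b\in\{0,1\}^R$, let $e(b)=e_1^{b_1}\cdots e_R^{b_R}$. This is a limit of words $y\in\Delta^*$ with $b_r(y)=b_r$ for all $r$. The operator $M_{e(b)}=P_R\cdots P_1$ does not depend on $b$, and
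\begin{equation}\label{additive}
\alpha_{e(b)}=\alpha_{e(0)}+\sum_rb_r\delta_r,\qquad\text{where }\ \delta_r=(\alpha_{e_r^1}-\alpha_{e_r^0})P_{r-1}\cdots P_1 .
\end{equation}
The number $\delta_r(\psi_z)$ is a difference of two limits of numbers $\alpha_v(\psi_u)\in[0,1]$. So $|\delta_r(\psi_z)|\leq1$. Define
$$\xi(z)_\varphi=\frac1H\sum_{i=1}^H\delta_{(\varphi,i)}(\psi_z),\qquad X(z)=\frac1{2\eta}\sum_{\varphi\in\Phi}\xi(z)_\varphi\,\varphi .$$
Then $X$ has the required form and bound, and $\ip{J\nu}{\xi(z)}=2\eta\ip\nu{X(z)}$ for every $\nu$. It remains to verify (\ref{rule}).

Fix a rule $\rho=(c,\sigma,\lambda,\mu)$ and paths $z_0$ and $z_1=z_0c$ in $Z$. Put $C=\Delta\cup\{c,\rho\}$. By Lemma 2.2 there are $s_0,s_1\in\mathcal S_C$ with
$$M_{e(b)\rho s_0}=P_C=M_{c\,e(b)\rho s_1}.$$
They can be chosen independently of $b$, since $M_{e(b)}$ is independent of $b$. Consider the elements
\begin{equation}\label{elements}
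z_j\,e(b)\,\rho\,s_j\,\tau^\iota,\qquad j,\iota\in\{0,1\},\quad b\in\{0,1\}^R .
\end{equation}
For all $j$ and $b$, the vector reached just before $\tau^\iota$ is the same, namely $P_C\psi_{z_0}$. Together with (\ref{additive}), this shows that the value of $f$ at (\ref{elements}) is
$$\gamma_j+\sum_rb_r\delta_r(\psi_{z_j})+\beta_\iota,$$
where $\gamma_j$ is independent of $b$ and $\iota$, and $\beta_\iota$ is independent of $b$ and $j$.

Given $n\in\mathcal B$, average this value over all $b$ with $\sum_ib_{(\varphi,i)}=n_\varphi$ for every $\varphi$. The bit $b_{(\varphi,i)}$ has mean $n_\varphi/H$, so the average is
$$F(j,n,\iota)=\gamma_j+\ip n{\xi(z_j)}+\beta_\iota .$$
Each element in the average is a limit of well-formed words with path $z_j$, rule $\rho$ and vector $n$, which contain $\tau$ exactly when $\iota=1$.

By Definition 4.1 and Lemma 4.1, the major words with $n=\lambda^+$ are in $L$, and those with $n=\lambda^-$ are not. The minor words with $n\in\{\mu^+,\mu^-\}$ are in $L$ exactly when $\iota=1$. The gap is preserved by limits and averages. Hence, for any $n,n'\in\{\mu^+,\mu^-\}$,
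\begin{align*}
F(\sigma,\lambda^+,0)-F(1-\sigma,n,0)&\geq\eta,\\
F(1-\sigma,n',1)-F(\sigma,\lambda^-,1)&\geq\eta .
\end{align*}
On adding these inequalities, all the $\gamma$'s and $\beta$'s cancel:
$$\ip{J\lambda}{\xi(z_\sigma)}+\ip{n'-n}{\xi(z_{1-\sigma})}\geq2\eta .$$
Since $n'-n$ can be either of $\pm J\mu$, this is (\ref{rule}). $\heartsuit$

\head{7. Undecidability and the Size of Quantum Automata}

Let $L_{\mathcal P}$ be the language of the path system given by Proposition 3.1. To pass to two letters, enumerate its alphabet as $c_0,\dots,c_{l-1}$ and define a morphism $\chi$ by
$$\chi(c_i)=0^i\,1\,0^{l-i}.$$
This morphism is injective. Put $L'_{\mathcal P}=\chi(L_{\mathcal P})\subseteq\{0,1\}^*$. Minimal deterministic automata for $L_{\mathcal P}$ and $L'_{\mathcal P}$ can be computed from $\mathcal P$.

\stm{Proposition 7.1.} Let $L$ be either $L_{\mathcal P}$ or $L'_{\mathcal P}$. The following three statements are equivalent:

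(i) $\mathcal P$ has a match;

(ii) $L$ is recognized by a KW automaton;

(iii) $L$ is recognized by a bistochastic automaton.

\noindent Moreover, suppose a bistochastic automaton with at most $d$ states recognizes $L$ with gap at least $1/d'$, where $d,d'$ are positive integers. Then the length of a shortest match is bounded by a computable function of $\mathcal P$ and $d$, and also by a computable function of $\mathcal P$ and $d'$.

\stm{Proof.} Assume (i). Propositions 3.1(1) and 5.1 give a KW automaton for $L_{\mathcal P}$, with operators $M_a$ and $Y_a^\pm$. To treat $L'_{\mathcal P}$, tensor its space with a counter $\mathbb C^l$, initially at $0$. The letter $0$ increases the counter modulo $l$. The letter $1$ applies the operators of $c_i$ when the counter is at $i$. The right end-marker acts as before on the first factor. On $\chi(w)$ the new automaton has the bias that the old one has on $w$.

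The set $\chi(\Sigma^*)$ is accepted by the following partial automaton. Its states are the pairs $(i,e)$ with $0\leq i<l$ and $e\in\{0,1\}$, and $(0,0)$ is the initial and the only final state. The letter $1$ sends $(i,0)$ to $(i,1)$. The letter $0$ sends $(i,e)$ to $(i+1,e)$ for $i<l-1$, and $(l-1,1)$ to $(0,0)$. Both letters act injectively, so the indicator $h$ of $\chi(\Sigma^*)$ is in $\mathcal T$. Adding $2(h-1)$ to the new bias and rescaling, we obtain a function in $\mathcal K$ that is at least $1/4$ on $L'_{\mathcal P}$ and at most $-1/4$ elsewhere. Thus (ii) holds in both cases.

It is clear that (ii) implies (iii). Assume (iii). By Lemma 2.1, a contractive machine of dimension at most $d^2$ separates $L$ with gap at least $1/d'$. If $L=L'_{\mathcal P}$, the operators $M_{\chi(a)}$ and the forms $\alpha_{\chi(a)}$ define a contractive machine that separates $L_{\mathcal P}$, with the same dimension and gap. Proposition 6.1 and parts (2) and (3) of Proposition 3.1 now give (i) and the two bounds. $\heartsuit$

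\medskip
We can now prove the results announced in the introduction.

\stm{Theorem 7.2.} There is no algorithm which, given a deterministic finite automaton, decides whether its language is recognized with bounded error by a KW automaton. In fact, the set of deterministic automata whose languages are not so recognized is not recursively enumerable.

These statements remain true when restricted to star-free languages, and when restricted to languages over $\{0,1\}$. They also remain true if KW automata are replaced by any class between KW automata and bistochastic automata.

\stm{Proof.} The instances of Post's problem that have a match form a recursively enumerable, undecidable set. So those without a match are not recursively enumerable. Apply Proposition 7.1 to the star-free languages $L_{\mathcal P}$ and to the binary languages $L'_{\mathcal P}$. $\heartsuit$

\medskip
The necessary conditions of [BP02] and [AKV01] say that the minimal automaton must avoid certain configurations of states and words, and the presence of each configuration can be checked. Theorem 7.2 shows that no recursively enumerable family of such conditions is sufficient, even if infinitely many are allowed. Otherwise we could enumerate the non-recognizable languages by searching for a forbidden configuration.

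\stm{Theorem 7.3.} For every computable function $t:\mathbb N\to\mathbb N$ there are an integer $n$ and a language $L\subseteq\{0,1\}^*$ such that:

(1) $L$ is accepted by a deterministic automaton with $n$ states;

(2) $L$ is recognized with bounded error by a KW automaton;

(3) every KW automaton, and indeed every bistochastic automaton, that recognizes $L$ has more than $t(n)$ states and has gap less than $1/(t(n)+1)$.

\stm{Proof.} Suppose this fails for some $t$. Given $\mathcal P$, compute the number $n$ of states of the minimal automaton of $L'_{\mathcal P}$. If $\mathcal P$ has a match, then $L'_{\mathcal P}$ satisfies (1) and (2). So it is recognized by a bistochastic automaton that has at most $t(n)$ states or has gap at least $1/(t(n)+1)$. In either case Proposition 7.1 gives a computable bound on the length of a shortest match. Testing all words up to the larger of the two bounds would decide Post's problem, which is impossible. $\heartsuit$

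\head{8. Conclusion}

The KW automaton has a finite-dimensional memory and recognizes only regular languages. Nevertheless, the boundary of its power inside the regular languages is not computable, and neither is the amount of memory it needs. Both facts come from a simple mechanism. A long block of letters brings the surviving state to the conjunction of the corresponding propositions, so the order in which the block began is kept only as an additive term in the acceptance probability. Whether such terms can be chosen consistently is a question about an infinite system of linear inequalities.

Two questions are not settled here. The first is whether the deterministic automata with KW-recognizable languages form a recursively enumerable set; Theorem 7.2 excludes this only for the complement. The second is whether KW automata and bistochastic automata recognize the same languages. Proposition 7.1 shows that they agree on all the languages constructed in this paper.

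\head{References}

[ABG06] A. Ambainis, M. Beaudry, M. Golovkins, A. \c{K}ikusts, M. Mercer and D. Th\'erien, Algebraic results on quantum automata, \textit{Theory of Computing Systems} \textbf{39}(2006)165--188.

[AF98] A. Ambainis and R. Freivalds, 1-way quantum finite automata: strengths, weaknesses and generalizations, in: \textit{Proc. 39th Annual Symposium on Foundations of Computer Science}, 1998, pp. 332--341.

[AKV01] A. Ambainis, A. \c{K}ikusts and M. Valdats, On the class of languages recognizable by 1-way quantum finite automata, in: \textit{Proc. STACS 2001}, LNCS 2010, Springer, 2001, pp. 75--86.

[ANTV02] A. Ambainis, A. Nayak, A. Ta-Shma and U. Vazirani, Dense quantum coding and quantum finite automata, \textit{Journal of the ACM} \textbf{49}(2002)496--511.

[AY21] A. Ambainis and A. Yakary{\i}lmaz, Automata and quantum computing, in: J.-\'E. Pin (ed.), \textit{Handbook of Automata Theory, volume II}, EMS Press, 2021.

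[BJKP05] V. D. Blondel, E. Jeandel, P. Koiran and N. Portier, Decidable and undecidable problems about quantum automata, \textit{SIAM Journal on Computing} \textbf{34}(2005)1464--1473.

[BN36] G. Birkhoff and J. von Neumann, The logic of quantum mechanics, \textit{Annals of Mathematics} \textbf{37}(1936)823--843.

[BP02] A. Brodsky and N. Pippenger, Characterizations of 1-way quantum finite automata, \textit{SIAM Journal on Computing} \textbf{31}(2002)1456--1478.

[Br22] E. Breuillard, On the joint spectral radius, in: \textit{Analysis at Large}, Springer, 2022.

[GKK11] M. Golovkins, M. Kravtsev and V. Kravcevs, Quantum finite automata and probabilistic reversible automata: $\mathcal R$-trivial idempotent languages, in: \textit{Proc. MFCS 2011}, LNCS 6907, Springer, 2011, pp. 351--363.

[KW97] A. Kondacs and J. Watrous, On the power of quantum finite state automata, in: \textit{Proc. 38th Annual Symposium on Foundations of Computer Science}, 1997, pp. 66--75.

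[L07] Y. M. Li, Finite automata based on quantum logic and their determinization, arXiv:0712.4341.

[MC00] C. Moore and J. P. Crutchfield, Quantum automata and quantum grammars, \textit{Theoretical Computer Science} \textbf{237}(2000)275--306.

[N99] A. Nayak, Optimal lower bounds for quantum automata and random access codes, in: \textit{Proc. 40th Annual Symposium on Foundations of Computer Science}, 1999, pp. 369--376.

[P46] E. L. Post, A variant of a recursively unsolvable problem, \textit{Bulletin of the American Mathematical Society} \textbf{52}(1946)264--268.

[SS78] A. Salomaa and M. Soittola, \textit{Automata-Theoretic Aspects of Formal Power Series}, Springer, New York, 1978.

[Y05] M. S. Ying, A theory of computation based on quantum logic (I), \textit{Theoretical Computer Science} \textbf{344}(2005)134--207; arXiv:cs/0403041.

\end{document}
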